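\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\be}{\mathbf{e}_1}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dto}{\xrightarrow{\,d\,}}

\begin{document}

\title[Prescribed Fourier limit laws]{Prescribed Fourier Limit Laws and Flows without Gaussian Cross-Sections}
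\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund asked whether every essentially free ergodic flow has a separated
cross-section whose return times satisfy the Fourier central limit theorem at
almost every frequency. We show that the answer is no. More generally, we
classify the almost-everywhere Fourier limit laws of stationary random measures
on $\bR^d$ that depend on the window only through its $L^2$-norm. They are the
Gaussian variance mixtures whose mixing law, measured in units of the Bartlett
density, has mean at most one; the mixing law may be any even measurable function
of the frequency. Each of these laws is realized by an $\bR^d$-action which
imposes it on \emph{all} of its square-integrable observables and random-measure
factors. The actions have zero entropy and countable Lebesgue spectrum, and are
mixing of all orders. In particular, the Fourier central limit theorem can hold
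for every factor of a zero-entropy action, and the limit can be Gaussian with a
variance smaller than the Bartlett density.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\omega$ be a stationary random measure on $\bR^d$ with local second moments
and intensity $\rho$. Put $M:=\omega-\rho\lambda_d$, where $\lambda_d$ is Lebesgue
measure, and suppose that the Bartlett spectrum of $\omega$ has a density $s$.
With $\chi_\xi(x):=e^{2\pi i\langle x,\xi\rangle}$, the empirical Fourier
transform with window $h\in C_c^\infty(\bR^d;\bC)$ is
\begin{equation}
\label{eq:Z}
    Z_R(\xi;h)=Z_R^M(\xi;h):=R^{-d/2}M\bigl(h(\cdot/R)\chi_\xi\bigr).
\end{equation}
For almost every $\xi$, its variance tends to $s(\xi)\|h\|_2^2$ as $R\to\infty$.

Bj\"orklund \cite[Theorem~1]{Bjo26c} proved that $Z_R(\xi;h)$ is asymptotically a
proper complex Gaussian with this variance, at almost every frequency, whenever
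the translation action is essentially free and has completely positive entropy
(CPE). This conclusion is the \emph{Fourier CLT}. Its discrete predecessors are
due to Peligrad and Wu \cite{PW10}, Cohen and Conze \cite{CC13}, and Peligrad and
Zhang \cite{PZ19}. The resulting exponential law for scattering intensities is the
basis of statistical procedures for hyperuniformity \cite{KLH26,Bjo26d}.

Three problems are left open in \cite{Bjo26c}. The first is whether CPE is
necessary. The second is whether a point process can violate the Fourier CLT at
fixed frequencies, as the Rudin--Shapiro random measure of
\cite[Theorem~2]{Bjo26c} does. The third is the realization question of
\cite[Section~1.2]{Bjo26c}: can one find, in any essentially free ergodic flow, a
separated cross-section whose return times satisfy the Fourier CLT?

Experience at frequency zero suggests a positive answer to the last question. By
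the theorem of Burton and Denker \cite{BD87}, every aperiodic system has an
observable whose ergodic sums are asymptotically normal, and other choices of
observable produce other limit laws \cite{Vol90,TW12,AW18}. Cross-sections are
flexible as well. In any essentially free ergodic action they can be made
hyperuniform \cite{Bjo26b} or intermittently hyperuniform \cite{Bjo26e}.

We show that at typical frequencies the dynamics can dictate the limit law for
every observable, and we determine which laws it can dictate.

\subsection{Main results}

A \emph{variance profile} is a Borel family $\nu=(\nu_\xi)_{\xi\in\bR^d}$ of
probability measures on $[0,\infty)$ such that
\[
    \nu_{-\xi}=\nu_\xi,\qquad \int v\,d\nu_\xi(v)\leq1 .
\]
Let $G$ be complex white noise: the variables $G(h)$ are jointly centered
Gaussian, with $\E[G(h)\overline{G(g)}]=\int h\overline g\,d\lambda_d$ and
$\E[G(h)G(g)]=0$. We say that $\omega$, or $M$, has \emph{Fourier law $\nu$} if
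its Bartlett spectrum has a density $s$ and, for almost every $\xi$,
\begin{equation}
\label{eq:law}
    \bigl(Z_R(\xi;h_1),\ldots,Z_R(\xi;h_m)\bigr)
    \dto\sqrt{V_\xi\,s(\xi)}\,\bigl(G(h_1),\ldots,G(h_m)\bigr)
\end{equation}
for all $m\geq1$ and all $h_1,\ldots,h_m\in C_c^\infty(\bR^d;\bC)$. Here $V_\xi$
has law $\nu_\xi$ and is independent of $G$, and $R\to\infty$ through all real
values. The Fourier CLT is the case $\nu\equiv\delta_1$.

A \emph{random-measure factor} of a p.m.p.\ action
$\bR^d\curvearrowright(X,\mu)$ is a measurable equivariant map from $X$ to the
positive Radon measures on $\bR^d$. For a real $f\in L^2_0(X,\mu)$, write $M_f$
for the random signed measure $f(t.x)\,dt$.

\begin{maintheorem}[Actions with a prescribed Fourier law]
\label{thm:main}
For every $d\geq1$ and every variance profile $\nu$, there is an essentially free
p.m.p.\ action $\bR^d\curvearrowright(X,\mu)$ with the following properties.
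\begin{enumerate}
\item Every random-measure factor with local second moments has Fourier law
$\nu$. So does $M_f$, for every real $f\in L^2_0(X,\mu)$.
\item The action has zero entropy and countable Lebesgue spectrum, and is mixing
of all orders.
\end{enumerate}
\end{maintheorem}

The limit in \eqref{eq:law} shares with the Gaussian limit the property that the
law of $Z_R(\xi;h)$ asymptotically depends on $h$ only through $\|h\|_2$. A short
application of Schoenberg's theorem shows that Theorem~\ref{thm:main} realizes all
limits with this property.

\begin{maintheorem}[Classification]
\label{thm:converse}
Let $\omega$ be a stationary random measure with local second moments and
absolutely continuous Bartlett spectrum. Suppose that, for almost every $\xi$,
every $Z_R(\xi;h)$ converges in distribution to a law that depends on $h$ only
through $\|h\|_2$. Then $\omega$ has Fourier law $\nu$ for some variance profile
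$\nu$. Conversely, every variance profile is the Fourier law of a mixing simple
point process whose Bartlett density is positive almost everywhere.
\end{maintheorem}

Several cases of Theorem~\ref{thm:main} deserve mention.
\begin{itemize}
\item For $\nu\equiv\delta_1$, all factors of a zero-entropy action satisfy the
Fourier CLT. Thus CPE is not necessary, even when the CLT is required of every
square-integrable observable. Zero-entropy flows with the ordinary CLT for smooth
observables were constructed in \cite{DFK22}.
\item For $\nu\equiv\delta_\kappa$ with $0<\kappa<1$, the limit is Gaussian with
variance $\kappa s(\xi)\|h\|_2^2$, although the variances converge to
$s(\xi)\|h\|_2^2$. For $\kappa=0$, the empirical Fourier transforms of every
factor tend to zero in probability, although the spectrum is Lebesgue.
\item Given any symmetric Borel set of frequencies, there is an action for which
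the Fourier CLT holds almost everywhere on that set and fails almost everywhere
off it, wherever the Bartlett density is positive.
\item If $\nu_\xi\neq\nu'_\xi$ almost everywhere, the two actions have no
nontrivial common factor. Yet both have the same Koopman representation as the
Poisson process.
\end{itemize}

For constant profiles the exceptional frequencies can be located exactly. For a
point process $\omega$ and the ball $B_R$ of radius $R$, put
\[
    J_R(\xi):=\omega(B_R)^{-1/2}\sum_{x\in\omega\cap B_R}\chi_\xi(x),
\]
with $J_R(\xi):=0$ if $\omega(B_R)=0$. Write $\xi_1$ for the first coordinate of
$\xi$.

\begin{maintheorem}[Point processes at fixed frequencies]
\label{thm:fixed}
Let $V\geq0$ be a random variable with $\E V\leq1$. There is a stationary simple
point process on $\bR^d$ of intensity one, with local second moments and zero
entropy, and mixing of all orders, whose Bartlett spectrum has a density $s$ that
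is continuous and positive on $\{\xi_1\neq0\}$. At every $\xi$ with $\xi_1\neq0$,
the limit \eqref{eq:law} holds with $V_\xi=V$, and
\[
    |J_R(\xi)|^2\dto s(\xi)\,V\operatorname{Exp}(1),
\]
where the exponential variable is independent of $V$.
\end{maintheorem}

For $d=1$ and nonconstant $V$, this point process violates the Fourier CLT at
every nonzero frequency. We do not claim that $s$ is bounded near the origin.

\subsection{The realization question}

The return-time process of a cross-section $Y\subset X$ is the counting measure
of $\{t:t.x\in Y\}$. The cross-section is \emph{separated} if distinct return
times are at distance bounded below.

\begin{corollary}[No Gaussian cross-section]
\label{cor:question}
For every $d\geq1$ there is an essentially free p.m.p.\ $\bR^d$-action, mixing of
all orders, in which no separated cross-section satisfies the Fourier CLT. More
precisely, for every cross-section whose return-time process has local second
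moments there is a set of frequencies of positive measure on which the following
holds. For every nonzero $h$, the variables $\Re Z_R(\xi;h)$ have no nondegenerate
normal limit, under any affine normalization and along any sequence
$R_n\to\infty$. The same is true of $\Re J_R(\xi)$.
\end{corollary}

The case $d=1$ answers Bj\"orklund's question, whether or not the cross-section is
required to be generating. Zero entropy is unavoidable here. An ergodic flow of
positive entropy has a Bernoulli flow as a factor \cite{OW87}, and a separated
cross-section of that factor pulls back to one satisfying the Fourier CLT, by
\cite[Theorem~1]{Bjo26c}.

\subsection{From patterns to Fourier laws}

Section~\ref{sec:preliminaries} shows that having a given Fourier law is a closed
condition in $L^2$. This is the reason why typical frequencies behave differently
from frequency zero. Approximation of this kind already underlies the proofs in
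\cite{PW10,CC13}. It reduces Theorem~\ref{thm:main}(1) to bounded local
observables.

The action is built by repeating one operation, a variant of independent cutting
and stacking \cite{Shi91}. Space is divided into cubes of a random side $N$, and
the cubes are filled with samples of the preceding process. A finite
\emph{pattern} specifies which cubes receive the same sample. Repetition
multiplies the conditional variance of a Fourier transform by a trigonometric
polynomial $Q(\xi,N\xi_1)$, the \emph{gain} of the pattern. The gain is the same
for every observable, because translations act on all observables by the same
phase. Related mechanisms produce the Riesz products of rank-one transformations
\cite{Bou93} and the Gaussian mixtures in the Erd\H{o}s--Fortet example
\cite{CL10}.

Two difficulties remain. First, gains have nonnegative Fourier coefficients, so it
is not evident that their laws can be arbitrary. Section~\ref{sec:patterns} proves
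this by imitating exponential martingales with Riesz products. Second, each stage
governs only a range of radii, and the law is disturbed while one stage takes over
from another. We spread $\log\log N$ over a long interval, so that any given
radius is unlikely to be transitional. Section~\ref{sec:rearrangement} constructs
the limit process, and Section~\ref{sec:limit} computes its Fourier law.
Sections~\ref{sec:action} and~\ref{sec:consequences} complete the proofs.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Centered random measures}

We put $e(t):=e^{2\pi it}$, $\bT:=\bR/\bZ$ and
$\hat g(\xi):=\int g\overline{\chi_\xi}\,d\lambda_d$. The first basis vector of
$\bR^d$ is $\be$. The translate of a measure by $t$ is
$(\tau_tM)(A):=M(A-t)$, and the translation action on measures is
$t.M:=\tau_{-t}M$. An $\bR^d$-action has zero entropy if its $\bZ^d$-subaction
does.

For a stationary random real signed Radon measure $M$, set
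\[
    \|M\|_{(p)}:=\bigl\|\,|M|([0,1]^d)\bigr\|_{L^p}.
\]
We call $M$ a \emph{centered random measure} if it has mean zero and
$\|M\|_{(2)}<\infty$. Its \emph{covariance measure} is the even signed measure
$C_M$ determined by
\[
    \E[M(f)M(g)]=\iint f(x+w)g(x)\,dx\,dC_M(w)
\]
for bounded compactly supported Borel functions $f,g$. The total variation of
$C_M$ on any unit cube is at most $c_d\|M\|_{(2)}^2$. The Bartlett spectrum
$\sigma_M$ is the Fourier transform of $C_M$. It is positive, symmetric and
translation bounded, and
\[
    \E|M(g)|^2=\int|\hat g|^2\,d\sigma_M,\qquad g\in\mathcal S(\bR^d).
\]
See \cite[Proposition~2.1]{Bjo26c}, whose proof applies to signed measures on
estimating with $|M|$. If $\sigma_M=s\lambda_d$, then
\cite[Lemma~2.3]{Bjo26c} gives, at every Lebesgue point $\xi$ of $s$,
\begin{equation}
\label{eq:variance}
    \E|Z_R^M(\xi;h)|^2\longrightarrow s(\xi)\|h\|_2^2,
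    \qquad h\in C_c^\infty(\bR^d;\bC).
\end{equation}
The Bartlett spectrum of $M_f$ is the Koopman spectral measure of $f$.

Since $Z_R(\xi;h)$ is linear in $h$, the limit \eqref{eq:law} at a frequency $\xi$
is equivalent to
\begin{equation}
\label{eq:characteristic}
    \E\,e^{i\Re Z_R(\xi;h)}\longrightarrow
    \int\exp\bigl(-\tfrac14v\,s(\xi)\|h\|_2^2\bigr)\,d\nu_\xi(v)
    \qquad\text{for all }h\in C_c^\infty(\bR^d;\bC).
\end{equation}
When $s(\xi)>0$, the limit determines $\nu_\xi$, by uniqueness of Laplace
transforms.

\subsection{Stability of Fourier laws}

\begin{lemma}[Stability]
\label{lem:stability}
Let $M$ be a centered random measure. For each $n$, let $M_n$ be a centered random
measure with Fourier law $\nu$ which is jointly stationary with a copy of $M$. If
$\sigma_{M-M_n}(A)\to0$ for every bounded Borel set $A$, then $M$ has Fourier law
$\nu$. The hypothesis holds in particular if $\|M-M_n\|_{(2)}\to0$.
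\end{lemma}

\begin{proof}
For jointly stationary $M'$ and $M''$, Minkowski's inequality and approximation of
$\ind_A$ by smooth functions give
\begin{equation}
\label{eq:triangle}
    \sigma_{M'+M''}(A)^{1/2}\leq\sigma_{M'}(A)^{1/2}+\sigma_{M''}(A)^{1/2}.
\end{equation}
If $A$ is bounded and Lebesgue null, it follows that
$\sigma_M(A)\leq\sigma_{M-M_n}(A)\to0$. Hence $\sigma_M$ is absolutely continuous,
and by \eqref{eq:triangle} so is $\sigma_{M-M_n}$. Let $s$, $s_n$ and $s_n'$ be the
Bartlett densities of $M$, $M_n$ and $M-M_n$. After passing to a subsequence,
$s_n'\to0$ almost everywhere. Differentiating \eqref{eq:triangle} gives
$|\sqrt s-\sqrt{s_n}|\leq\sqrt{s_n'}$, so $s_n\to s$ almost everywhere. By
\eqref{eq:variance}, for almost every $\xi$ and all $n$ and $h$,
\[
    \limsup_{R\to\infty}
    \bigl|\E e^{i\Re Z_R^M(\xi;h)}-\E e^{i\Re Z_R^{M_n}(\xi;h)}\bigr|
    \leq s_n'(\xi)^{1/2}\|h\|_2 .
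\]
Letting $n\to\infty$ proves \eqref{eq:characteristic} for $M$. For the last
assertion, take a Gaussian function $g$ and note that
$\int|\hat g|^2\,d\sigma_{M-M_n}\leq c_g\|M-M_n\|_{(2)}^2$.
\end{proof}

\subsection{Necessity of Gaussian mixtures}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:converse}]
Choose an even Borel representative of $s$. At Lebesgue points where $s$ vanishes,
\eqref{eq:variance} gives \eqref{eq:characteristic} with any $\nu_\xi$. Let $\xi$
be a Lebesgue point with $s(\xi)>0$ at which the hypothesis holds. Then
$\E e^{i\Re Z_R(\xi;h)}\to\psi(\|h\|_2)$ for some function $\psi$. For
$\|h\|_2=1$, the function $t\mapsto\psi(|t|)$ is a characteristic function, so
$\psi$ is continuous. Restricting to the real span of $n$ orthonormal windows shows
that $\psi(\|\cdot\|)$ is positive definite on $\bR^n$ for every $n$. By
Schoenberg's theorem \cite{Sch38}, such a function is a mixture of the functions
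$t\mapsto e^{-at^2}$, $a\geq0$. This is \eqref{eq:characteristic}, for a unique
probability measure $\nu_\xi$.

Fatou's lemma and \eqref{eq:variance} show that $\nu_\xi$ has mean at most one.
Since $Z_R(-\xi;\overline h)=\overline{Z_R(\xi;h)}$, we have $\nu_{-\xi}=\nu_\xi$.
The Laplace transform of $\nu_\xi$ is a pointwise limit of Borel functions of
$\xi$, so the family is Borel. Put $\nu_\xi:=\delta_1$ at the remaining
frequencies.
\end{proof}

\section{Patterns and their gains}
\label{sec:patterns}

A \emph{pattern} of length $K$ consists of a partition of $\{0,\ldots,K-1\}$ into
\emph{classes}, together with \emph{shifts} $v_0,\ldots,v_{K-1}\in\bR^d$. We write
$[c]$ for the class of $c$, and $c\sim c'$ if $[c]=[c']$. The \emph{gain} of the
pattern is
\begin{equation}
\label{eq:gain}
    Q(\xi,\theta):=\frac1K\sum_{\text{classes }b}
    \Bigl|\sum_{c\in b}e\bigl(c\theta+\langle v_c,\xi\rangle\bigr)\Bigr|^2,
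    \qquad(\xi,\theta)\in\bR^d\times\bT .
\end{equation}
Thus $0\leq Q\leq K$ and $\int_\bT Q(\xi,\theta)\,d\theta=1$. An index $c\leq K-2$
is a \emph{twin} if $c\sim c+1$ and $v_c=v_{c+1}$. Twins will be used to obtain
zero entropy.

If $F(\xi,\cdot)$ is a random vector depending measurably on $\xi$, we denote its
law by $\cL_\xi(F)$. Tori carry Haar probability measure.

\begin{proposition}[Density of gains]
\label{prop:patterns}
For every variance profile $\nu$ there are patterns $P_j$, $j\geq1$, with gains
$Q_j$, such that $\cL_\xi(Q_j)\to\nu_\xi$ weakly for almost every $\xi$, and such
that the proportion of twins in $P_j$ is at least $1/(2j)$. If $\nu$ is constant,
all shifts can be taken to be zero, and the convergence holds for every $\xi$.
\end{proposition}

Let $\gamma$ be the standard Gaussian measure on $\bR^d$. We compare Borel families
of laws on a Euclidean space by
\[
    \Delta(\nu,\nu'):=\int d_{\mathrm{BL}}(\nu_\xi,\nu_\xi')\,d\gamma(\xi),
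\]
where $d_{\mathrm{BL}}$ is the bounded Lipschitz metric. Weak convergence for
almost every $\xi$ implies convergence in $\Delta$, and the converse holds along a
subsequence. If $F_n\to F$ in measure, jointly in $\xi$ and the sample point, then
$\Delta(\cL(F_n),\cL(F))\to0$.

\subsection{Riesz products}

A \emph{cosine polynomial} on $\bR^d\times\bT^n$ is a finite sum
\[
    p(\xi,\theta)=\sum_l a_l\cos2\pi\bigl(\langle w_l,\xi\rangle
      +\langle k_l,\theta\rangle\bigr),
    \qquad a_l\in\bR,\quad w_l\in\bR^d,\quad k_l\in\bZ^n .
\]
We call it \emph{admissible} if all $a_l\geq0$. In that case
$|p|\leq p(0)=\sum_la_l$. Sums and products of admissible polynomials are
admissible. By a \emph{Riesz product} we mean a function
\begin{equation}
\label{eq:riesz}
    \Pi(\xi,\theta_1,\ldots,\theta_n)
    =\prod_{i=1}^n\bigl(1+p_i(\xi,\theta_1,\ldots,\theta_{i-1})
      \cos2\pi\theta_i\bigr),
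\end{equation}
where every $p_i$ is admissible and $p_i(0)\leq1$.

The restriction on the signs of the coefficients disappears under convergence in
measure.

\begin{lemma}
\label{lem:signs}
Let $n\geq1$, and let $q:\bR^d\times\bT^n\to\bR$ be Borel with
$q(-\xi,-\theta)=q(\xi,\theta)$. Then $q$ is a limit of admissible polynomials in
$\gamma\otimes d\theta$-measure.
\end{lemma}

\begin{proof}
We may assume that $q$ is bounded. The characters span a dense subspace of
$L^2(\gamma\otimes d\theta)$. Taking even real parts, we may therefore assume that
$q$ is a cosine polynomial. Write $q=p_+-p_-$ with $p_\pm$ admissible. Let
$F_m(t):=m^{-1}|\sum_{k=0}^{m-1}e(kt)|^2$ be the Fej\'er kernel. Then $F_m-1$ is
admissible and tends to $-1$ on $\bT\setminus\{0\}$. Hence
$p_++(F_m(\theta_1)-1)p_-$ is admissible and tends to $q$ almost everywhere.
\end{proof}

\begin{lemma}
\label{lem:riesz}
Every variance profile is a $\Delta$-limit of the laws of Riesz products.
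\end{lemma}

\begin{proof}
Let $\zeta_1,\zeta_2,\ldots$ be independent standard real normal variables.
Consider products
\begin{equation}
\label{eq:exponential}
    \mathcal E_r:=\prod_{i=1}^r\exp\bigl(q_i\zeta_i-\tfrac12q_i^2\bigr),
    \qquad q_i=q_i(\xi,\zeta_1,\ldots,\zeta_{i-1}),
\end{equation}
where each $q_i$ is real, Borel, even in $\xi$, and continuous in the other
variables.

\smallskip\noindent
\emph{Step 1: every profile is a $\Delta$-limit of the laws of such products.}
By separability we may assume that $\nu$ takes finitely many values, each on a
symmetric Borel set. The $q_i$ can be chosen separately on these sets, and $r$ can
be increased by adding factors with $q_i=0$. So it suffices to treat a single law
with mean at most one. Such a law is a weak limit of laws on $(0,\infty)$ with mean
less than one. By moving a small mass to a suitable large value, it is also a weak
limit of laws on $(0,\infty)$ with mean exactly one.

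Realize a law of the last kind as $V=\varphi(\beta_1)$, where $\beta$ is a Brownian
motion. The martingale $\E[V\mid\beta_u,\,u\leq t]$ is continuous and strictly
positive. The martingale representation theorem \cite[Chapter~V]{RY99} and
It\^o's formula give
\[
    V=\exp\Bigl(\int_0^1H_t\,d\beta_t-\frac12\int_0^1H_t^2\,dt\Bigr)
\]
for a predictable $H$ with $\int_0^1H_t^2\,dt<\infty$ almost surely. Approximate
$H$, in probability in $L^2[0,1]$, by step processes whose value on
$((i-1)/r,i/r]$ is a continuous function of the increments of $\beta$ over the
preceding $i-1$ intervals. The corresponding exponentials have the form
\eqref{eq:exponential} and converge to $V$ in probability.

\smallskip\noindent
\emph{Step 2: Riesz products approximate \eqref{eq:exponential}.}
We prove by induction on $r$ that $\cL(\mathcal E_r,\zeta_1,\ldots,\zeta_r)$ is a
$\Delta$-limit of joint laws $\cL(\Pi,\Theta)$. Here $\Pi$ is a Riesz product on
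some $\bR^d\times\bT^n$ with $n\geq1$, and $\Theta:\bT^n\to\bR^r$ is continuous and
even. For $r=0$ take $\Pi=1$.

Assume the claim for $r$. Take approximating pairs $(\Pi,\Theta)$ whose laws
converge for almost every $\xi$, and put
$q(\xi,\theta):=q_{r+1}(\xi,\Theta(\theta))$. If $\zeta$ is an independent standard
normal variable, the continuous mapping theorem shows that the laws of
\begin{equation}
\label{eq:triple}
    \bigl(\Pi\exp(q\zeta-\tfrac12q^2),\ \Theta,\ \zeta\bigr)
\end{equation}
converge in $\Delta$ to $\cL(\mathcal E_{r+1},\zeta_1,\ldots,\zeta_{r+1})$. It
remains to approximate \eqref{eq:triple} for one fixed pair $(\Pi,\Theta)$. By
Lemma~\ref{lem:signs}, we may replace $q$ by an admissible polynomial $p$. For
$m>8p(0)^2$, put
\[
    \Pi_m:=\prod_{l=1}^m\bigl(1+\sqrt{2/m}\;p\cos2\pi\theta_{n+l}\bigr),
    \qquad
    \Theta_m:=\sqrt{2/m}\sum_{l=1}^m\cos2\pi\theta_{n+l}.
\]
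Then $\Pi\Pi_m$ is a Riesz product, $\Theta_m$ is even, and
\[
    \log\Pi_m=p\,\Theta_m-\frac{p^2}{m}\sum_{l=1}^m\cos^22\pi\theta_{n+l}
      +O(m^{-1/2}).
\]
By the central limit theorem and the law of large numbers, the law of
$(\Pi\Pi_m,\Theta,\Theta_m)$ converges, for every $\xi$, to that of
\eqref{eq:triple} with $q=p$.
\end{proof}

\subsection{Operations on patterns}

\begin{lemma}
\label{lem:operations}
\begin{enumerate}
\item Every convex combination of gains is a uniform limit of gains.
\item Let $Q$ be the gain of a pattern of length $K$, let $n\geq K$ be an integer,
and let $w\in\bR^d$. Then some gain is uniformly within $2K^2/n$ of
$Q(\xi,\theta)\bigl(1+\cos2\pi(n\theta+\langle w,\xi\rangle)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
To concatenate patterns, place them on consecutive intervals of integers and keep
their classes distinct. The resulting gain is the average of their gains, weighted
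by length. Repeating each pattern a suitable number of times proves (1).

For (2), concatenate $\lfloor n/K\rfloor$ copies of the pattern with fewer than $K$
singleton classes, so that the total length is $n$. The gain $Q'$ of the result
satisfies $|Q'-Q|\leq K^2/n$. Now form a pattern of length $2n$ by replacing each
class $b$ with $b\cup(b+n)$ and setting $v_{c+n}:=v_c+w$. Its gain is
$\frac12Q'\,|1+e(n\theta+\langle w,\xi\rangle)|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:patterns}]
Fix a Riesz product \eqref{eq:riesz}. We claim that for all $i\leq n$, $\delta>0$
and $L\geq1$ there are positive integers $m_1,\ldots,m_i$, with
$m_{l+1}\geq Lm_l$, and a gain which is uniformly within $\delta$ of the product of
the first $i$ factors evaluated at $\theta_l=m_l\theta$.

The empty product is the gain of a singleton. Suppose that a gain $Q$ approximates
the first $i-1$ factors to within $\delta/4$. The $i$th factor is bounded by $2$.
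Since $p_i$ is admissible and $p_i(0)\leq1$, this factor is a convex combination of
$1$ and functions
\[
    1+\cos2\pi\bigl((m_i+k)\theta+\langle w,\xi\rangle\bigr),
\]
where $(k,w)$ ranges over a finite set that does not depend on $m_i$. For all
sufficiently large $m_i$, Lemma~\ref{lem:operations} therefore gives a gain within
$\delta/2$ of $Q$ times the $i$th factor. This proves the claim.

As $L\to\infty$, the law of $(m_1\theta,\ldots,m_n\theta)$ converges to Haar measure
on $\bT^n$, because each of its nontrivial Fourier coefficients eventually
vanishes. Hence $\cL(\Pi)$ is a $\Delta$-limit of laws of gains. By
Lemma~\ref{lem:riesz}, so is $\nu$. A subsequence gives patterns $P_j'$ whose gains
$Q_j'$ satisfy $\cL_\xi(Q_j')\to\nu_\xi$ almost everywhere.

Let $K_j'$ be the length of $P_j'$. Define $P_j$ by concatenating $2(j-1)$ copies
of $P_j'$ with $K_j'$ copies of the pattern of length two that has one class and
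zero shifts. The proportion of twins in $P_j$ is at least $1/(2j)$, and
$\int|Q_j-Q_j'|\,d\theta\leq2/j$ for every $\xi$. This proves the first assertion.
If $\nu$ is constant, omit the variable $\xi$ throughout the section. All vectors
$w$, and hence all shifts, are then zero.
\end{proof}

\section{Rearrangements of stationary random measures}
\label{sec:rearrangement}

Fix a variance profile $\nu$ and patterns $P_j$ as in
Proposition~\ref{prop:patterns}. Let $K_j$ be the length of $P_j$, and let $r_j-1$
be the largest $\ell^\infty$-norm of its shifts.

\subsection{One rearrangement}

Let $M$ be a stationary random signed measure, $P$ a pattern of length $K$, and
$N>1$ a random number. Put
\[
    I_N:=[0,N)^d,\qquad \Gamma_N:=KN\bZ\times(N\bZ)^{d-1}.
\]
Given $N$, take independent copies $M^b$ of $M$, one for each class $b$ of $P$, and
form the \emph{block}
\begin{equation}
\label{eq:block}
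    \sB:=\sum_{c=0}^{K-1}\tau_{cN\be}\bigl(\ind_{I_N}\,\tau_{v_c}M^{[c]}\bigr).
\end{equation}
It is carried by the fundamental domain $[0,KN)\times[0,N)^{d-1}$ of $\Gamma_N$.
Still given $N$, let $(\sB_y)_{y\in\Gamma_N}$ be independent copies of $\sB$, and
let $u$ be independent and uniform on this fundamental domain. The
\emph{rearrangement} of $M$ is the stationary random measure
\begin{equation}
\label{eq:rearrangement}
    M':=\sum_{y\in\Gamma_N}\tau_{u+y}\sB_y .
\end{equation}
We call $(N,u)$ the \emph{grid}, and $u+y+cN\be+I_N$ a \emph{cell of index $c$}.
Rearrangement fixes $\lambda_d$. It preserves simple counting measures, bounds on
densities, and the property of having mean zero. A countable jointly stationary
family of random measures is rearranged as a single object, using one grid and
independent copies of the whole family.

If $M$ is centered, then
\begin{equation}
\label{eq:covariance-recursion}
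    C_{M'}=\E\Bigl[\frac1K\sum_{c\sim c'}\tau_{(c-c')N\be}
      \bigl(\Lambda_N\,\tau_{v_c-v_{c'}}C_M\bigr)\Bigr],
    \qquad
    \Lambda_N(w):=\prod_{l=1}^d\Bigl(1-\frac{|w_l|}N\Bigr)_+ .
\end{equation}
Indeed, given $N$, distinct blocks are independent and centered. Averaging over $u$
shows that the conditional covariance measure is the image of
$(KN^d)^{-1}\E[\sB\otimes\sB\mid N]$ under $(z,z')\mapsto z-z'$. In
\eqref{eq:block}, only pairs of terms from the same class contribute, and
$\lambda_d(I_N\cap(I_N-w))=N^d\Lambda_N(w)$. The same formula holds for the
cross-covariance of two members of a family.

\subsection{Choice of scales and the limit}

Put $D_0:=1$. We choose numbers $A_j$ successively so that
\begin{equation}
\label{eq:growth}
    A_j\geq(2K_jr_jD_{j-1})^{16d},
    \qquad\text{and set}\qquad L_j:=A_j^{\exp(j)},\quad D_j:=K_jL_j .
\end{equation}
One further lower bound on $A_j$ is imposed in \eqref{eq:growth-two}. It follows
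from \eqref{eq:growth} that $A_{j+1}\geq2A_j$ and
\begin{equation}
\label{eq:small}
    K_j\leq A_j^{1/16},\qquad L_{j-1}\leq A_j^{1/(16d)},\qquad
    \eps_j:=\frac{K_jD_{j-1}^d(D_{j-1}+r_j)}{A_j}\leq A_j^{-7/8},
\end{equation}
where $L_0:=1$.

Let $N_j$ have density $(jt\log t)^{-1}$ on $[A_j,L_j]$. Thus $\log\log N_j$ is
uniform on an interval of length $j$. The density is decreasing and at most
$1/A_j$. If $\psi:\bT\to\bR$ is bounded and Borel and $\xi_1\neq0$, the integral of
$\psi(t\xi_1)-\int\psi$ over any interval is at most $2\|\psi\|_\infty/|\xi_1|$ in
absolute value. The second mean value theorem gives
\begin{equation}
\label{eq:equidistribution}
    \Bigl|\E\Bigl[\ind_{\{N_j\leq T\}}
      \Bigl(\psi(N_j\xi_1)-\int_\bT\psi\Bigr)\Bigr]\Bigr|
    \leq\frac{2\|\psi\|_\infty}{A_j|\xi_1|},
    \qquad0<T\leq\infty .
\end{equation}

Let $i\geq0$, and let $M_i$ be a stationary random measure or a jointly stationary
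family. For $j>i$, let $M_j$ be the rearrangement of $M_{j-1}$ with pattern $P_j$
and side $N_j$. We say that this sequence \emph{starts at level $i$} from $M_i$.

\begin{lemma}[Local limit]
\label{lem:limit}
The sequence $(M_j)$ can be realized on one probability space, with each grid
$(N_j,u_j)$ independent of all earlier stages, so that $M_j=M_{j-1}$ on the
level-$j$ cell $O_j$ containing the origin. Almost surely it is eventually constant
on every bounded set. Its limit $M_\infty$ is stationary, and
\begin{equation}
\label{eq:local}
    \Pp\bigl(M_\infty\neq M_j\text{ on }[-r,r]^d\bigr)\leq\frac{4dr}{A_{j+1}},
    \qquad j\geq i .
\end{equation}
If $M_i$ is centered and $\|M_i\|_{(4)}<\infty$, then $M_\infty$ is centered,
$\sup_{j\leq\infty}\|M_j\|_{(4)}<\infty$, and $M_j(g)\to M_\infty(g)$ in $L^2$ for
every Schwartz function $g$.
\end{lemma}

\begin{proof}
Sample the grid first. The content of $O_j$ is a translate, determined by the grid,
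of one of the copies used in \eqref{eq:rearrangement}. Take that copy to be the
opposite translate of $M_{j-1}$. By stationarity it has the correct conditional
law, and then $M_j=M_{j-1}$ on $O_j$. Given $N_j$, the origin is uniformly located
in its block, so
\begin{equation}
\label{eq:cut}
    \Pp\bigl([-r,r]^d\not\subset O_j\mid N_j\bigr)\leq2dr/N_j .
\end{equation}
Summing over the levels proves the existence of $M_\infty$ and \eqref{eq:local}.
Stationarity passes to the limit.

The cube $[0,1]^d$ lies in a single level-$j$ cell, except with probability at most
$d/A_j$, and it always meets at most $2^d$ cells. Conditioning on the grid gives
\[
    \|M_j\|_{(4)}^4\leq(1+d\,16^d/A_j)\,\|M_{j-1}\|_{(4)}^4 .
\]
Together with Fatou's lemma, this proves the uniform bound. Hence the total
variation of $M_j-M_\infty$ on each unit cube tends to zero in $L^2$, and is bounded
in $L^2$ uniformly in $j$ and the cube. The remaining assertions follow by summing
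over unit cubes.
\end{proof}

\subsection{Second moments}

In this subsection $M_i$ is centered and $\|M_i\|_{(4)}<\infty$. Implied constants
depend only on $d$ and $\|M_i\|_{(4)}$. Write $C_j:=C_{M_j}$. By
\eqref{eq:covariance-recursion}, for $i<j<\infty$ the measure $C_j$ is supported in
$[-D_j,D_j]^d$. It therefore has total variation $O(D_j^d)$, and $M_j$ has the
continuous Bartlett density
\begin{equation}
\label{eq:sj}
    s_j(\xi)=\int\chi_\xi\,dC_j
    =\E\Bigl[\frac{|\sB(\chi_\xi)|^2}{K_jN_j^d}\Bigr],
\end{equation}
where $\sB$ is a block of level $j$.

\begin{lemma}[Block moments]
\label{lem:block}
Let $j\geq i+2$ and $\xi_1\neq0$. Given $N_j=N$, a block of level $j$ satisfies
\[
    \frac{\E|\sB(\chi_\xi)|^2}{K_jN^d}
      =Q_j(\xi,N\xi_1)\,s_{j-1}(\xi)+O(\eps_j),
    \qquad
    \frac{\E[\sB(\chi_\xi)^2]}{K_jN^d}=O\bigl(\eps_j/|\xi_1|\bigr).
\]
\end{lemma}

\begin{proof}
By the computation leading to \eqref{eq:covariance-recursion}, the first quotient is
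\[
    \frac1{K_j}\sum_{c\sim c'}e\bigl((c-c')N\xi_1\bigr)
    \int\Lambda_N\chi_\xi\,d(\tau_{v_c-v_{c'}}C_{j-1}).
\]
On the support of each of these measures, $\Lambda_N=1+O((D_{j-1}+r_j)/N)$. There
are at most $K_j^2$ terms, so replacing $\Lambda_N$ by $1$ costs $O(\eps_j)$. The
integrals then equal $\chi_\xi(v_c-v_{c'})s_{j-1}(\xi)$, and \eqref{eq:gain} gives
the first formula.

Up to a factor of modulus one, the contribution of a pair $c\sim c'$ to
$\E[\sB(\chi_\xi)^2]$ is
\[
    \int\chi_\xi(w)\Bigl(\int_{I_N\cap(I_N-w)}\chi_{2\xi}(x)\,dx\Bigr)
    \,d(\tau_{v_c-v_{c'}}C_{j-1})(w).
\]
The inner integral is over a box with sides at most $N$, so its modulus is at most
$N^{d-1}/|\xi_1|$. Summing over the pairs proves the second formula.
\end{proof}

\begin{proposition}[Spectrum of the limit]
\label{prop:spectrum}
One has
\begin{equation}
\label{eq:decay}
    \sup_{i<j<\infty}|C_j|\bigl(x+[0,1]^d\bigr)\longrightarrow0
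    \qquad(\|x\|\to\infty).
\end{equation}
The Bartlett spectrum of $M_\infty$ has a density $s_\infty$ which is continuous on
$\{\xi_1\neq0\}$, and
\begin{equation}
\label{eq:s-convergence}
    |s_\infty(\xi)-s_j(\xi)|
    =O\bigl((1+|\xi_1|^{-1})A_{j+1}^{-7/8}\bigr),
    \qquad j>i .
\end{equation}
\end{proposition}

\begin{proof}
Let $j\geq i+2$. The terms with $c=c'$ in \eqref{eq:covariance-recursion} add up to
$\E[\Lambda_{N_j}]C_{j-1}$, which is within $O(\eps_j)$ of $C_{j-1}$ in total
variation. If $c\neq c'$ and $w\in\bR^d$, then $w+(c-c')N_j\be$ lies in a given unit
cube with probability at most $1/A_j$. The other terms thus have total variation
$O(K_jD_{j-1}^d/A_j)$ on each unit cube. Hence
\[
    \sup_x|C_j-C_{j-1}|\bigl(x+[0,1]^d\bigr)=O(\eps_j).
\]
Since $\sum_j\eps_j<\infty$ and every $C_j$ with $j>i$ has compact support,
\eqref{eq:decay} follows.

By \eqref{eq:equidistribution},
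$\E Q_j(\xi,N_j\xi_1)=1+O(K_j/(A_j|\xi_1|))$. Since $s_{j-1}=O(D_{j-1}^d)$,
equation \eqref{eq:sj} and Lemma~\ref{lem:block} give
\[
    s_j(\xi)-s_{j-1}(\xi)=O\bigl((1+|\xi_1|^{-1})\eps_j\bigr).
\]
So $s_j$ converges locally uniformly on $\{\xi_1\neq0\}$ to a function $s_\infty$
satisfying \eqref{eq:s-convergence}. Apply the last assertion of
Lemma~\ref{lem:limit} with $\hat g\in C_c^\infty(\{\xi_1\neq0\})$. It shows that
$\sigma_{M_\infty}=s_\infty\lambda_d$ on this open set.

Finally, let $g\in C_c^\infty(\bR^d)$. By \eqref{eq:decay}, the covariance of
$M_\infty(g)$ and $M_\infty(g(\cdot+t\be))$ tends to zero as $t\to\infty$. This
covariance is $\int e(t\xi_1)|\hat g|^2\,d\sigma_{M_\infty}$, and its averages over
long intervals converge to the mass of $\{\xi_1=0\}$ under
$|\hat g|^2\sigma_{M_\infty}$. Since $g$ is arbitrary, $\sigma_{M_\infty}$ gives no
mass to this hyperplane.
\end{proof}

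\subsection{The rearranged Poisson process}
\label{subsec:poisson}

Let $s_j^\circ$ be the densities obtained by starting at level $0$ from a centered
Poisson process of intensity one, so that $s_0^\circ=1$. We claim that
$s_j^\circ(\xi)>0$ whenever $j<\infty$ and $\xi_1\neq0$. By \eqref{eq:block},
\[
    \sB(\chi_\xi)=\sum_bM^b(g_b),\qquad
    g_b:=\chi_\xi\sum_{c\in b}e\bigl(cN\xi_1+\langle v_c,\xi\rangle\bigr)
      \ind_{I_N-v_c}.
\]
The cubes $I_N-v_c$ contain a common nonempty open set. On it, $|g_b|$ is the
modulus of a nonzero trigonometric polynomial in $N\xi_1$. Hence $g_b\neq0$ for all
but countably many $N$. By induction,
$\E[|\sB(\chi_\xi)|^2\mid N]=\sum_b\int|\hat g_b|^2s_{j-1}^\circ\,d\lambda_d$ is
positive for these $N$, and the claim follows from \eqref{eq:sj}.

The continuous function $s_j^\circ$ depends only on the first $j$ stages. We may
therefore require, in addition to \eqref{eq:growth}, that
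\begin{equation}
\label{eq:growth-two}
    A_{j+1}^{-1/2}\leq
    \min\bigl\{s_j^\circ(\xi):\|\xi\|\leq j,\ |\xi_1|\geq1/j\bigr\},
    \qquad j\geq1 .
\end{equation}
This completes the choice of scales. For fixed $\xi$ and large $j$, the error in
\eqref{eq:s-convergence} is smaller than $A_{j+1}^{-1/2}$. Hence
\begin{equation}
\label{eq:positive}
    s_\infty^\circ(\xi)>0\qquad\text{whenever }\xi_1\neq0 .
\end{equation}

\section{The Fourier law of a rearranged measure}
\label{sec:limit}

Let $E_\nu$ be the conull set of frequencies $\xi$ such that $\xi_1\neq0$ and
$\cL_\xi(Q_j)\to\nu_\xi$.

\begin{theorem}
\label{thm:limit}
Start at any level $i$ from a centered random measure $M_i$ with
$\|M_i\|_{(4)}<\infty$. Then $M_\infty$ satisfies \eqref{eq:law}, with
$s=s_\infty$, at every $\xi\in E_\nu$. In particular, it has Fourier law $\nu$.
\end{theorem}

No ergodicity or mixing is assumed of $M_i$. Fix $\xi\in E_\nu$ and
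$h\in C_c^\infty(\bR^d;\bC)$. Implied constants may now also depend on $\xi$ and
$h$. Put
\[
    a:=\tfrac14s_\infty(\xi)\|h\|_2^2,\qquad
    \Phi:=\int e^{-av}\,d\nu_\xi(v),\qquad
    F_j(R):=\exp\bigl(i\Re Z_R^{M_j}(\xi;h)\bigr).
\]
By \eqref{eq:characteristic}, we must prove that $\E F_\infty(R)\to\Phi$.

\subsection{Windows containing many blocks}

\begin{lemma}
\label{lem:conditional}
As $j\to\infty$, uniformly in $N\in[A_j,L_j]$ and $R\geq N^{8d}$,
\[
    \E[F_j(R)\mid N_j=N]=\exp\bigl(-aQ_j(\xi,N\xi_1)\bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Condition on the whole grid $(N,u)$. Let $W:=K_jN^d$ be the volume of a block. Since
$K_j\leq N^{1/2}$, we have $W^2\leq N^{3d}\leq R^{3/8}$, and a block has diameter
$O(N^2)=O(R^{1/4})$. The blocks are independent and centered, and the total
variation of each has $L^4$-norm $O(W)$. There are $O(R^d/W)$ blocks meeting the
support of $h(\cdot/R)$.

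On one block, $h(\cdot/R)$ varies by $O(R^{-3/4})$. Replace it there by its value at
the corner $u+y$. By orthogonality of the blocks, the second moment of the
resulting change in $Z_R^{M_j}(\xi;h)$ is
\[
    O\bigl(R^{-d}\cdot R^dW^{-1}\cdot R^{-3/2}W^2\bigr)=O(R^{-1}).
\]
We may therefore replace $\Re Z_R^{M_j}(\xi;h)$ by $\sum_{y\in\Gamma_N}X_y$, where
\[
    X_y:=R^{-d/2}\,\Re\bigl(h((u+y)/R)\,\chi_\xi(u+y)\,\sB_y(\chi_\xi)\bigr).
\]
These variables are independent and centered. Lindeberg's replacement argument
gives
\[
    \Bigl|\E e^{i\sum_yX_y}-\exp\Bigl(-\frac12\sum_y\E X_y^2\Bigr)\Bigr|
    \leq\sum_y\E|X_y|^3=O(W^2R^{-d/2})=O(R^{-1/8}).
\]
The Riemann sum $WR^{-d}\sum_y|h((u+y)/R)|^2$ equals $\|h\|_2^2+O(R^{-3/4})$. Using
$2(\Re z)^2=|z|^2+\Re(z^2)$ and Lemma~\ref{lem:block}, we obtain
\[
    \sum_y\E X_y^2=\frac12\bigl(\|h\|_2^2+O(R^{-3/4})\bigr)
      \bigl(Q_j(\xi,N\xi_1)s_{j-1}(\xi)+O(\eps_j)\bigr).
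\]
Here $Q_j\leq A_j^{1/16}$ and $R\geq A_j$, while
$s_{j-1}(\xi)=s_\infty(\xi)+O(A_j^{-7/8})$ by \eqref{eq:s-convergence}. The sum of
the variances is thus $2aQ_j(\xi,N\xi_1)+o(1)$, uniformly in $N$, $u$ and $R$.
\end{proof}

\subsection{Convergence through all radii}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For large $R$, define $j=j(R)$ by $A_j\leq R^2<A_{j+1}$, and put $T:=R^{1/(8d)}$.
Then $j\to\infty$ as $R\to\infty$. By \eqref{eq:local},
\[
    \E F_\infty(R)=\E F_j(R)+O(1/R).
\]
Let $l\in\{j-1,j\}$. Apply Lemma~\ref{lem:conditional} at level $l$, and then
\eqref{eq:equidistribution} with $\psi=\exp(-aQ_l(\xi,\cdot))$. Since
$\xi\in E_\nu$, the integral of $\psi$ tends to $\Phi$. Therefore
\begin{equation}
\label{eq:small-cells}
    \E\bigl[F_l(R)\ind_{\{N_l\leq T\}}\bigr]=\Pp(N_l\leq T)\,\Phi+o(1).
\end{equation}
By \eqref{eq:small}, we always have $N_{j-1}\leq A_j^{1/(16d)}\leq T$. Thus
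$\E F_{j-1}(R)=\Phi+o(1)$.

If $N_j>R^2$, then by \eqref{eq:cut} the support of $h(\cdot/R)$ lies in $O_j$,
except with conditional probability $O(1/R)$. On $O_j$ we have $M_j=M_{j-1}$, and
$N_j$ is independent of $M_{j-1}$. Hence
\begin{equation}
\label{eq:large-cells}
    \E\bigl[F_j(R)\ind_{\{N_j>R^2\}}\bigr]=\Pp(N_j>R^2)\,\Phi+o(1).
\end{equation}
The remaining values of $N_j$ have probability
\[
    \Pp(T<N_j\leq R^2)\leq\frac{\log\log R^2-\log\log T}{j}
    =\frac{\log(16d)}j\longrightarrow0 .
\]
Adding \eqref{eq:small-cells}, with $l=j$, to \eqref{eq:large-cells} gives
$\E F_j(R)\to\Phi$.
\end{proof}

\section{The action}
\label{sec:action}

Let $\bom_0=(\omega_0^{(1)},\omega_0^{(2)},\ldots)$ be a sequence of independent
Poisson processes of intensity one. Start at level $0$ from this family, and let
$\bom_j$ and $\bom_\infty$ be as in Lemma~\ref{lem:limit}. Let $X$ be the space of
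sequences of locally finite simple counting measures, with the diagonal translation
action, and let $\mu$ be the law of $\bom_\infty$. The four propositions in this
section prove Theorem~\ref{thm:main}.

A \emph{local function of range $r$} is a bounded real Borel function on $X$ that
depends only on the restrictions of the measures to $[-r,r]^d$. Local functions are
dense in real $L^p(X,\mu)$ for $p<\infty$.

\subsection{The Fourier law of every factor}

\begin{proposition}
\label{prop:universal}
The action satisfies Theorem~\ref{thm:main}\textup{(1)}.
\end{proposition}

\begin{proof}
First let $f$ be local of range $r$, with $\int f\,d\mu=0$. For $i\geq1$, put
\[
    m_i:=\E f(\bom_i),\qquad M_i:=\bigl(f(t.\bom_i)-m_i\bigr)\,dt .
\]
By \eqref{eq:local}, $m_i\to0$. Start at level $i$ from the family $(\bom_i,M_i)$,
and denote the limit by $(\bom_\infty,M_\infty^{i})$. This pair is jointly
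stationary, and its first member has law $\mu$. By Theorem~\ref{thm:limit},
$M_\infty^{i}$ has Fourier law $\nu$. Its density is bounded by $2\|f\|_\infty$.

Outside an event of probability at most $4d(r+1)/A_{i+1}$, the limit pair agrees
with $(\bom_i,M_i)$ on $[-r-1,r+1]^d$. When it does, $M_\infty^{i}$ has density
$f(t.\bom_\infty)-m_i$ on $[0,1]^d$. Hence
\[
    \|M_f-M_\infty^{i}\|_{(2)}\longrightarrow0\qquad(i\to\infty),
\]
and Lemma~\ref{lem:stability} shows that $M_f$ has Fourier law $\nu$. Since
$\|M_f-M_{f'}\|_{(2)}\leq\|f-f'\|_2$, a second application of that lemma extends
this to every real $f\in L^2_0(X,\mu)$.

Now let $M$ be obtained by centering a random-measure factor with local second
moments. Take a real approximate identity $\varphi_n\in C_c^\infty(\bR^d)$ and put
$f_n:=M(\varphi_n)\in L^2_0(X,\mu)$. Equivariance gives
$M_{f_n}(g)=M(g*\varphi_n)$. The Bartlett spectrum of $M-M_{f_n}$ is therefore
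$|1-\hat\varphi_n|^2\sigma_M$, which tends to zero on bounded sets.
Lemma~\ref{lem:stability} completes the proof.
\end{proof}

\subsection{Spectrum and mixing}

\begin{proposition}
\label{prop:lebesgue}
The action has countable Lebesgue spectrum.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:universal}, every vector in $L^2_0(X,\mu)$ has absolutely
continuous spectral measure. Rearrangement fixes $\lambda_d$, so each
$M^{(n)}:=\omega_\infty^{(n)}-\lambda_d$ is the limit of a sequence that starts from
a centered Poisson process. Its Bartlett density is $s_\infty^\circ$, which is
positive almost everywhere by \eqref{eq:positive}. The cross-covariances of distinct
components vanish at level $0$. By \eqref{eq:covariance-recursion} they vanish at
every level, and hence in the limit. For a Gaussian function $g$, the vectors
$M^{(n)}(g)$ thus generate infinitely many mutually orthogonal cyclic subspaces,
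each with spectral measure equivalent to $\lambda_d$.
\end{proof}

\begin{proposition}
\label{prop:mixing}
The action is mixing of all orders and essentially free.
\end{proposition}

\begin{proof}
Let $f_1,\ldots,f_m$ be local functions of range $r\geq1$, bounded by $1$, and let
$x_1,\ldots,x_m\in\bR^d$. Fix $i<j$. Unfolding the definition, we see that $\bom_j$
is glued together from translated pieces of countably many independent copies of
$\bom_i$. The gluing is determined by the grids used at the levels $i+1,\ldots,j$,
and these are independent of the copies.

Call a point $x$ \emph{intact} if the content of $x+[-r,r]^d$ is taken from a single
copy by a single translation. Applying \eqref{eq:cut} successively at the levels
$j,j-1,\ldots,i+1$ shows that a given point fails to be intact with probability at
most $4dr/A_{i+1}$.

Let $p_j(x)$ be the probability that the points $0$ and $x$ take their contents from
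the same copy. Consider the sequence that starts at level $i$ from
$\pm\lambda_d$, with one fair random sign. Its covariance measure at level $j$ is
$C_j=p_j\lambda_d$. If $x_a$ and $x_b$ are intact and use the same copy, then so do
$x_a+y$ and $x_b$ for every $y\in[0,1]^d$. The probability of this event is therefore
at most $C_j(x_a-x_b+[0,1]^d)$.

Condition on the grids. If all the $x_a$ are intact and use distinct copies, the
variables $f_a(x_a.\bom_j)$ are independent, with the laws of $f_a(\bom_i)$. Letting
$j\to\infty$, we obtain
\begin{multline*}
    \Bigl|\int\prod_{a=1}^mf_a(x_a.\bom)\,d\mu(\bom)
      -\prod_{a=1}^m\E f_a(\bom_i)\Bigr|\\
    \leq\frac{8mdr}{A_{i+1}}
      +2\sum_{a<b}\,\sup_{j>i}C_j\bigl(x_a-x_b+[0,1]^d\bigr).
\end{multline*}
By \eqref{eq:decay}, the last sum tends to zero as
$\min_{a\neq b}\|x_a-x_b\|\to\infty$. Now let $i\to\infty$ and use \eqref{eq:local}.
This proves mixing of all orders.

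Since $\bR^d$ is abelian and the action is ergodic, the stabilizer of almost every
point is one fixed closed subgroup. If this subgroup were nonzero, an unbounded set
of translations would act trivially. This contradicts mixing, because
$L^2_0(X,\mu)\neq\{0\}$ by Proposition~\ref{prop:lebesgue}.
\end{proof}

\subsection{Entropy}

\begin{proposition}
\label{prop:entropy}
The action has zero entropy.
\end{proposition}

\begin{proof}
The $\bZ^d$-subaction is ergodic and essentially free. Suppose that it has positive
entropy. By Sinai's factor theorem for $\bZ^d$-actions \cite{OW87}, it then has a
nontrivial Bernoulli factor. So there is a bounded real function $g$ on $X$ such that
the variables $g(k.\bom)$, $k\in\bZ^d$, are independent, with mean zero and variance
one. For a function $f$ on $X$, an integer $n\geq1$, and $z\in\bZ^d$ with
$\|z\|_\infty\leq2n$, put
\[
    \Sigma_f(n,z):=\Bigl(n^{-d}\sum_{k\in z+\{0,\ldots,n-1\}^d}
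      \bigl|f(k.\bom_\infty)-f((k+n\be).\bom_\infty)\bigr|^2\Bigr)^{1/2}.
\]
For $f=g$ the summands are independent and bounded, and have mean $2$. By
Hoeffding's inequality and the Borel--Cantelli lemma, almost surely
$\Sigma_g(n,z)\geq1$ for all large $n$ and all such $z$.

By smoothing a local function along orbits, choose a local function $f$, of range
$r$ say, and a constant $\ell\geq1$ such that
\[
    2\cdot8^{d/2}\|f-g\|_2<\tfrac12,
    \qquad |f(t.\bom)-f(\bom)|\leq\ell\|t\|\quad\text{for all }t,\bom .
\]
The triangle inequality and the pointwise ergodic theorem give
\[
    |\Sigma_f(n,z)-\Sigma_g(n,z)|
    \leq2\Bigl(n^{-d}\sum_{\|k\|_\infty\leq4n}|f-g|^2(k.\bom_\infty)\Bigr)^{1/2}
    \longrightarrow2\cdot8^{d/2}\|f-g\|_2 .
\]
Thus, almost surely,
\begin{equation}
\label{eq:no-repetition}
    \Sigma_f(n,z)\geq\tfrac12\qquad\text{for all large $n$ and all }
    \|z\|_\infty\leq2n .
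\end{equation}

Put $\delta:=1/(4\ell)$. Let $H_j$ be the event that the index of $O_j$ is a twin
and $N_j$ is within $\delta$ of an integer. These events are independent. The index
of $O_j$ is uniform and independent of $N_j$, so \eqref{eq:equidistribution} gives
$\Pp(H_j)\geq(\delta-1/A_j)/j$. Hence infinitely many $H_j$ occur almost surely. By
\eqref{eq:local} and \eqref{eq:small}, almost surely $\bom_\infty=\bom_j$ on
$[-2L_j,2L_j]^d$ for all large $j$.

For infinitely many $j$, the restriction of $\bom_\infty$ to $O_j+N_j\be$ is
therefore the translate of its restriction to $O_j$. For such $j$, let $n$ be the
integer nearest to $N_j$, and let $z$ be a lattice point nearest to the lower corner
of $O_j$. All but $O(n^{d-1})$ of the indices $k$ in $\Sigma_f(n,z)$ satisfy
$k+[-r,r]^d\subset O_j$. For these,
$f(k.\bom_\infty)=f((k+N_j\be).\bom_\infty)$, and the corresponding summand is at
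most $(\ell\delta)^2$. Hence $\Sigma_f(n,z)\leq\frac14+o(1)$, which contradicts
\eqref{eq:no-repetition}.
\end{proof}

\section{Consequences for point processes and cross-sections}
\label{sec:consequences}

\subsection{Ball windows}

The passage from smooth windows to balls follows \cite[Section~6]{Bjo26c}.

\begin{lemma}
\label{lem:balls}
Let $\omega$ be an ergodic stationary point process with local second moments,
intensity $\rho>0$ and Bartlett density $s$. If \eqref{eq:law} holds at a Lebesgue
point $\xi\neq0$ of $s$, then
\[
    J_R(\xi)\dto\sqrt{V_\xi\,s(\xi)/\rho}\;G_0,
\]
where $G_0$ is a standard proper complex Gaussian independent of $V_\xi$.
\end{lemma}

\begin{proof}
Let $b:=\ind_{B_1}$, so that $|\hat b(u)|\leq c(1+\|u\|)^{-(d+1)/2}$. Because of
this decay, \cite[Lemmas~2.2 and~2.3]{Bjo26c} give \eqref{eq:variance} also for the
windows $b-h$ with $h\in C_c^\infty(\bR^d;\bC)$. Approximating $b$ by such $h$ in
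$L^2$, we obtain
\[
    Z_R(\xi;b)\dto\sqrt{V_\xi\,s(\xi)\lambda_d(B_1)}\;G_0 .
\]
The centering term has modulus $\rho R^{d/2}|\hat b(R\xi)|=O(R^{-1/2})$. By the
ergodic theorem, $R^{-d}\omega(B_R)\to\rho\lambda_d(B_1)$ almost surely. Slutsky's
theorem completes the proof.
\end{proof}

\subsection{Proofs of the remaining statements}

\begin{proof}[Proof of Theorem~\ref{thm:fixed} and of the second assertion of
Theorem~\ref{thm:converse}]
The first component $\omega_\infty^{(1)}$ is a simple point process of intensity one
with local fourth moments. As a factor of $(X,\mu)$, it is mixing of all orders and
has zero entropy. Its Bartlett density $s_\infty^\circ$ is continuous and positive on
$\{\xi_1\neq0\}$, by Proposition~\ref{prop:spectrum} and \eqref{eq:positive}. By
Theorem~\ref{thm:limit}, it satisfies \eqref{eq:law} at every $\xi\in E_\nu$. This
completes the proof of Theorem~\ref{thm:converse}.

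If $\nu$ is constantly equal to the law of $V$, then $E_\nu=\{\xi_1\neq0\}$, by the
last assertion of Proposition~\ref{prop:patterns}. Every point of this set is a
Lebesgue point of $s_\infty^\circ$. Since $|G_0|^2$ has law $\operatorname{Exp}(1)$,
Lemma~\ref{lem:balls} gives the limit of $|J_R(\xi)|^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:question}]
Take the action of Theorem~\ref{thm:main} with
$\nu\equiv\frac12(\delta_0+\delta_2)$. Let $\omega$ be the return-time process of a
cross-section, and assume that it has local second moments. This is automatic for a
separated cross-section. Then $\omega$ has Fourier law $\nu$. Since $\omega$ is a
nonzero counting measure, its intensity $\rho$ is positive and
$\omega-\rho\lambda_d\neq0$. Its Bartlett spectrum is thus nonzero and absolutely
continuous, so $s>0$ on a set of positive measure.

For almost every $\xi$ in this set and every nonzero $h$, the variables
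$\Re Z_R(\xi;h)$ converge in distribution to the equal mixture of $\delta_0$ and a
nondegenerate centered normal law. By Lemma~\ref{lem:balls}, so do the variables
$\Re J_R(\xi)$. This limit is nondegenerate and has an atom. By the convergence of
types theorem, every nondegenerate limit obtained from an affine normalization along
a subsequence is an affine image of it, and so is not normal.
\end{proof}

Finally, suppose that two of the actions, with profiles $\nu$ and $\nu'$, have a
nontrivial common factor. A nonzero real $f\in L^2_0$ on that factor gives a measure
$M_f$ with both Fourier laws. Hence $\nu_\xi=\nu'_\xi$ almost everywhere on the set
where the spectral density of $f$ is positive, and this set has positive measure.
This proves the assertion about common factors made in the introduction.

\end{document}
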